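\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical Lebesgue bounds imply scattering]
{The defocusing NLS in high dimensions: critical Lebesgue bounds imply scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing $\dot H^{1/2}$-critical nonlinear Schr\"odinger equation in
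dimensions $d\geq5$. We show that a solution with data in $\dot H^{1/2}$ is global and
scatters as soon as it remains bounded in $L^{2d/(d-1)}$, or merely in a Lorentz space
$L^{2d/(d-1),q}$ with $q<\infty$. No symmetry and no a priori bound on derivatives is
assumed. The corresponding result holds for every power strictly between the mass- and
energy-critical ones.
\end{abstract}

\maketitle

\section{Introduction}

We study the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^pu,\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^d$, where throughout $d\geq5$ and $\frac4d<p<\frac4{d-2}$. The dilations
$u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ map solutions to solutions and preserve
the norms of $\dot H_x^{s_c}$, $L_x^{r_c}$ and $L_{t,x}^\rho$, where
$$s_c=\tfrac d2-\tfrac2p\in(0,1),\qquad r_c=\tfrac{dp}2,\qquad\rho=\tfrac{(d+2)p}2.$$
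Our model case is $p=\frac4{d-1}$, for which $s_c=\frac12$ and $r_c=\frac{2d}{d-1}$.

When $s_c=\frac12$, an a priori bound in $\dot H^{s_c}_x$ is known to imply scattering.
This is due to Kenig and Merle \cite{KM} for $d=3$, to Murphy \cite{M2,M1} for $d=4$ and
$d\geq5$, and to Yu \cite{Yu} for $d=2$. For other values of $s_c$, see
\cite{M2,GMY,GZ,LX}; in particular, Gao and Zhao \cite{GZ} treat $d\geq5$ with
$\frac12<s_c<1$. For the cubic equation on $\R^3$, the a priori bound was recently removed
for radial data \cite{CSSWZ} and for data in $H^s$ with $s>\frac12$ \cite{SZ}. In high
dimensions, unconditional scattering is known in $H^s$ for $s$ above a threshold that is
strictly larger than $s_c$ \cite{MMSZ}. In this paper we keep data at the critical
regularity, and we replace the Sobolev bound in \cite{M1} by a bound on the size of $|u|$
alone.

We first fix some terminology.

\begin{definition}[Solution]
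A \emph{solution} on an interval $I$ is a function that lies in
$C_t\dot H_x^{s_c}\cap L^\rho_{t,x}$ on compact subintervals and satisfies
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad t,t_0\in I.
\end{equation}
\end{definition}

\begin{definition}[Scattering]
We set $S_I(u):=\int_I\int_{\R^d}|u|^\rho\,dx\,dt$. A solution on $[0,\infty)$
\emph{scatters} if $e^{-it\Delta}u(t)$ converges in $\dot H_x^{s_c}$ as $t\to\infty$.
\end{definition}

Each $u_0\in\dot H_x^{s_c}$ launches a unique solution on a maximal interval
$[0,T_{max})$. If $S_{[0,T_{max})}(u)<\infty$, then $T_{max}=\infty$ and $u$ scatters
(see Remark \ref{lwp}). We will prove the following.

\begin{theorem}\label{main}
Let $d\geq5$, $\frac4d<p<\frac4{d-2}$ and $1\le q<\infty$. Let $u$ be a solution to
\eqref{nls} on an interval $I\ni0$ such that
$$\norm{u_0}_{\dot H_x^{s_c}}\le A\quad\text{and}\quad
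\sup_{t\in I}\norm{u(t)}_{L_x^{r_c,q}}\le B.$$
Then
$$\sup_{t\in I}\norm{u(t)}_{\dot H^{s_c}_x}+S_I(u)\le C(d,p,q,A,B).$$
In particular, if a solution is bounded in $L_x^{r_c,q}$ (for instance, in $L_x^{r_c}$)
on $[0,T_{max})$, then $T_{max}=\infty$ and the solution scatters.
\end{theorem}

As $\dot H^{s_c}\subset L^{r_c}$, the case $p=\frac4{d-1}$ contains
\cite[Theorem 1.3]{M1}, which we do not use. The new hypothesis is much weaker, since it
is insensitive to arbitrary oscillation of the phase of $u$. It also follows from a bound
in $\dot B^{s_c}_{2,q}$ for any finite $q$.

Theorem \ref{main} is a Schr\"odinger counterpart of the $L^\infty_tL^3_x$ criterion of
Escauriaza, Seregin and \v Sver\'ak \cite{ESS} for the Navier--Stokes equations, and of its
Lorentz space version \cite{Phuc}. The closest result for NLS that we know of is that of
Merle and Rapha\"el \cite{MR}: the $L^{r_c}$-norm diverges for radial solutions of the
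focusing equation in $\dot H^{s_c}\cap\dot H^1$ that blow up in finite time. For radial
wave equations, see \cite{DR,DY}.

One expects scattering to hold with no a priori bound at all. We do not prove this. Our
argument also leaves open the endpoint $q=\infty$ and the dimensions $d\le4$, and it gives
no explicit constant.

\subsection{Outline of the proof of Theorem \ref{main}}
The usual reduction to a minimal counterexample is not available here. We have no Sobolev
bound with which to decompose $u(t)$ into profiles, and $e^{it\Delta}$ is unbounded on
$L^{r_c}$. Moreover, the hypothesis is Galilean invariant, so concentration may occur at any
velocity.

Our substitute is an estimate for the \emph{mass} of the Duhamel term
(Proposition \ref{mass}). It gives enough compactness to take weak limits in every Galilean
frame, and it leads to the following objects.

\begin{definition}[Ancient solutions]
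An \emph{ancient solution} is a function $U$ on $(-\infty,0]\times\R^d$ that is bounded in
$L_x^{r_c,\infty}$, lies in $L^{p+2}_{t,x}$ on compact time intervals, and satisfies
\begin{equation}\label{reduced}
U(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}F(U(s))\,ds\quad\text{in }\mathcal S'(\R^d)
\text{ for all }t\le0.
\end{equation}
It is \emph{almost periodic} if there are $x(t),\xi(t)\in\R^d$ such that
$\{e^{-ix\cdot\xi(t)}U(t,x+x(t)):t\le0\}$ is precompact in $L^2_x$.
\end{definition}

\begin{theorem}[Reduction to almost periodic solutions]\label{reduction}
Suppose Theorem \ref{main} fails. Then there is $B_0$ such that, for every small $\eta>0$,
there exist $k_0\in\Z$ and a nonzero almost periodic ancient solution with
$\sup_t\norm{U(t)}_{L^{r_c,\infty}}\le B_0$ and
\begin{equation}\label{top}
|\{x:|U(t,x)|^p>2^{-k}\}|\le\eta2^{kd/2}\quad\text{for all }k\le k_0\text{ and a.e. }t.
\end{equation}
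\end{theorem}

The proof rests on the fact that, since $q<\infty$, only boundedly many amplitudes are
significant at any one time. In Section \ref{sec:ancient} we run an induction on the part of
the Lorentz norm carried by large amplitudes. This produces an ancient solution whose small
amplitudes are perturbative. In Section \ref{sec:ap} we show that this solution has finite
mass, and then we minimize the mass. The proof of finite mass is a variant of the double
Duhamel argument of \cite{CKSTT2,Tao,KV5}.

\begin{theorem}[No almost periodic solutions]\label{rigidity}
If $\eta$ is small in terms of $d$, $p$ and $B_0$, then there is no solution as in
Theorem \ref{reduction}.
\end{theorem}

We prove this in Section \ref{sec:mor}, which is the only place where the defocusing sign
is used. The strategy is that of Dodson \cite{D} for the mass-critical equation: a long-time
Strichartz estimate controls the errors in an interaction Morawetz inequality truncated to
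low frequencies. We carry it out using finite differences twisted by $\xi(t)$.
Theorems \ref{reduction} and \ref{rigidity} together imply Theorem \ref{main}.

\section{Notation and useful lemmas}

\subsection{Some notation}
Implicit constants may depend on $d,p,q,A,B$ and on $B_0$, a bound for the
$L^{r_c,\infty}$-norm that is determined by $B$. Other dependence, in particular on $\eta$,
is shown by subscripts. We write $\langle f,g\rangle=\int f\bar g$ and
$\tau_hf=f(\cdot+h)$, and we let $f_{\le N}$, $f_{>N}$ be the usual Littlewood--Paley
pieces. A \emph{free wave} is a solution of $(i\partial_t+\Delta)z=0$. Set
$$r(\sigma):=\tfrac{2d}{d-2\sigma},\qquad\sigma_0:=2-s_c\in(1,2).$$
Then $r_c=r(s_c)=(p+1)r(\sigma_0)'$ and $r_c<p+2<\rho$.

For $k,m\in\Z$ and $\gamma:=q/r_c$, define
$$a_k(f):=2^{-kd/2}\,|\{|f|^p>2^{-k}\}|,\qquad\Phi_m(f):=\sum_{k\le m}a_k(f)^\gamma.$$
Then $\norm f_{L^{r_c,q}}^q\sim\Phi_\infty(f)$ and
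$\norm f_{L^{r_c,\infty}}^{r_c}\sim\sup_ka_k(f)$. For $0\le\sigma\le\frac d2$,
\begin{equation}\label{level}
\norm{F(f)1_{\{2^{-l}<|f|^p\le2^{1-l}\}}}_{L^{r(\sigma)'}}
\lesssim2^{l(\sigma-\sigma_0)/2}a_l(f)^{\frac12+\frac\sigma d}.
\end{equation}

The \emph{symmetries} we use are spacetime translations, the boosts
$u\mapsto e^{ix\cdot\xi-it|\xi|^2}u(t,x-2t\xi)$, and the dilations with $\lambda^2=2^j$,
$j\in\Z$. Such a dilation replaces $a_k(u(t))$ by $a_{k+j}(u(2^jt))$. A \emph{change of
frame} is a spatial translation composed with a boost; it preserves each $a_k(u(t))$.

\subsection{Strichartz estimates}
For $0<\sigma<\frac d2$, the operator $e^{it\Delta}$ maps $L^{r(\sigma)'}$ to
$L^{r(\sigma)}$ with norm $O(|t|^{-\sigma})$. By real interpolation, the same is true for the
weak spaces. Hence, if $u$ is bounded in $L_x^{r_c,\infty}$,
\begin{equation}\label{memory}
\int_{-\infty}^{t-T}\norm{e^{i(t-s)\Delta}F(u(s))}_{L^{r(\sigma_0),\infty}}\,ds
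\lesssim T^{s_c-1}.
\end{equation}
On $J\times\R^d$, let $X(J)=L_t^\infty L_x^2\cap L_t^2L_x^{r(1),2}$ and
$Y(J)=L_t^1L_x^2+L_t^2L_x^{r(1)',2}$.

\begin{lemma}[Strichartz estimates, {\cite[Theorem 10.1]{KT}}]
For $t_0\in J$,
$$\norm\phi_{X(J)}\lesssim\norm{\phi(t_0)}_{L^2}+\norm{(i\partial_t+\Delta)\phi}_{Y(J)}.$$
\end{lemma}

For $V\geq0$, let $[V]_J$ be the infimum of
$\norm W_{L_t^\infty L_x^{d/2,\infty}}+\norm\ell_{L^1(J)}$ over all bounds
$V\le W(t,x)+\ell(t)$ on $J\times\R^d$. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{kato}
\norm{V^{1/2}\phi}_{L^2_{t,x}}\lesssim[V]_J^{1/2}\norm\phi_{X(J)},\qquad
\norm{V^{1/2}\phi}_{Y(J)}\lesssim[V]_J^{1/2}\norm\phi_{L^2_{t,x}}.
\end{equation}
If $v\in L^\rho_{t,x}$, then cutting $|v|^p$ at height
$\ell(t)=\eta^{-1}\norm{v(t)}_{L^\rho}^\rho$ gives
\begin{equation}\label{vsplit}
|v|^p\le W+\ell,\qquad\norm W_{L^\infty_tL_x^{d/2}}\le\eta^{2/d},\qquad
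\norm\ell_{L^1(J)}=\eta^{-1}S_J(v).
\end{equation}

The next lemma is a variant of \cite[Lemma 4.1]{KT}. Fix $\beta\in(s_c,1)$.

\begin{lemma}\label{offdiag}
There is $\theta>0$, with $\sigma_\pm:=\sigma_0\pm\theta\in(1,2)$, such that the following
holds. If $J,J'$ are intervals of length at most $2$ at distance at least $1$, and
$\sigma,\tilde\sigma\in\{\sigma_-,\sigma_+\}$, then
$$\int_J\int_{\R^d}|H(t)|\,\Big|\int_{J'}e^{i(t-s)\Delta}\tilde H(s)\,ds\Big|\,dx\,dt
\lesssim\norm H_{L_t^{1/\beta}L_x^{r(\sigma)'}}
\norm{\tilde H}_{L_t^{1/\beta}L_x^{r(\tilde\sigma)'}}.$$
\end{lemma}

\begin{proof}
We may multiply $H$ by a unimodular function, so it is enough to bound the bilinear form
without absolute values. For $\sigma=\tilde\sigma$, the dispersive estimate gives the bound
with $L^1_t$-norms. Strichartz gives the bound
$\norm H_{L^2_tL_x^{r(1)'}}\norm{\tilde H}_{L^1_tL^2_x}$. Interpolate the latter, with
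weight $2\theta$, against the diagonal bound at $\sigma_-/(1-2\theta)$. This yields the case
$(\sigma_+,\sigma_-)$ with time exponents $\frac1{1-\theta}$ and $1$, which suffices for
small $\theta$. The remaining case is symmetric.
\end{proof}

Let $(\rho,r)$ be an admissible pair. Then $X\subset L^\rho_tL^r_x$ and
$\dot B^{s_c}_{r,2}\subset L^\rho$. The description of Besov norms by differences and
Minkowski's inequality therefore give, for $u\in L_t^\infty L_x^{r_c}$,
\begin{equation}\label{besov}
\norm u_{L_t^\infty\dot H_x^{s_c}}^2+\norm u_{L^\rho_{t,x}}^2
\lesssim\int_{\R^d}\norm{\tau_hu-u}_X^2\,\frac{dh}{|h|^{d+2s_c}}.
\end{equation}

\begin{remark}\label{lwp}
For $s_c=\frac12$, the local theory quoted in the introduction can be found in \cite{M1}.
In general it follows from the argument of \cite{CW}: one bounds finite differences in
Strichartz norms and contracts in the metric of $L^{2(d+2)/d}_{t,x}$. The assumption
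$u_0\in L^2$ is not needed for this, because $F(e^{it\Delta}u_0)$ lies in
$L_{t,x}^{2(d+2)/(d+4)}$ on bounded intervals. We use the local theory only for the last
sentence of Theorem \ref{main}.
\end{remark}

\subsection{Concentration-compactness}
We need compactness only for free waves of finite mass.

\begin{lemma}\label{freewaves}
Let $z_n$ be free waves that are bounded in $L^2_x$.
\begin{itemize}
\item[(i)] The sequence $z_n$ is precompact in $L^2_{loc}(\R^{1+d})$.
\item[(ii)] Suppose $|z_n|\geq c$ on sets $E_n\subset\R^{1+d}$ with $0<c\le|E_n|\le1/c$.
Then there are $x_n,\xi_n$ such that
$\limsup_n|E_n\cap\{|x-x_n-2t\xi_n|\le1\}|>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By local smoothing \cite{CS}, $z_n$ is bounded in $L^2_{t,loc}H^{1/2}_{x,loc}$. Together
with the equation, this gives (i).

For (ii) we use the $L^2$ profile decomposition (\cite{BV}; see also \cite{KV}). Along a
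subsequence, it gives
$$|z_n(t,x)|\le\sum_{j\le J}(\lambda_n^j)^{-\frac d2}
\Big|\Psi^j\Big(\frac{t-t_n^j}{(\lambda_n^j)^2},\frac{x-x_n^j-2t\xi_n^j}{\lambda_n^j}\Big)\Big|
+|r_n^J(t,x)|,$$
with $\Psi^j\in L_{t,x}^{2(d+2)/d}$ and
$\lim_J\limsup_n\norm{r_n^J}_{L_{t,x}^{2(d+2)/d}}=0$. Suppose (ii) fails. We claim that
$\iint_{E_n}|z_n|\to0$, which is absurd. By H\"older and density, it suffices to treat one
profile with $\Psi^j\in C_c$. Its integral over $E_n$ is
$O(\min\{(\lambda_n^j)^{2+d/2},(\lambda_n^j)^{-d/2}\})$, so we may assume that
$\lambda_n^j$ is bounded above and below. Its support is then covered by boundedly many
tubes as in (ii), and the claim follows.
\end{proof}

\section{The mass of the Duhamel term}

Fix $A$ and $B$. Consider the solutions on compact intervals $I=[t_-,t_+]$ with
$$\norm{u(t_-)}_{\dot H^{s_c}}\le A,\qquad\sup_{t\in I}\Phi_\infty(u(t))\le B,$$
and let $\F$ consist of all boosts of these solutions. This class is invariant under the
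symmetries and under decreasing $t_+$. After renaming $B$ and using time reversal, it
suffices to prove Theorem \ref{main} for the unboosted members of $\F$. For $u\in\F$ we
write
$$u=v+G,\qquad v(t):=e^{i(t-t_-)\Delta}u(t_-),$$
and we note that $S_\R(v)\lesssim1$.

We first estimate the interaction between the past and the future.

\begin{lemma}\label{double}
Let $u$ be a function on $(-\infty,1]\times\R^d$ with
$\bar a_l:=\esssup_ta_l(u(t))\lesssim1$ for all $l$. For $t>0$, let
$\tilde w(t)=\int_{-\infty}^0e^{i(t-s)\Delta}F(u(s))\,ds$. Then, for some
$\kappa_0=\kappa_0(d,p)\in(0,s_c)$,
\begin{equation}\label{doubleest}
\int_0^1\!\!\int|F(u)||\tilde w|\,dx\,dt+|\{|\tilde w(1)|>\tfrac12\}|
\lesssim\sum_l2^{-\kappa_0|l|}\,\bar a_l^{\,1+2/d}.
\end{equation}
The first term tends to zero along any sequence of such functions that tends to zero in
measure on $[0,1]\times\R^d$.
\end{lemma}

\begin{proof}
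For $j\in\Z$, write $F(u)=F_j^-+F_j^+$, where $F_j^+=F(u)1_{\{|u|^p>2^{-j}\}}$. By
\eqref{level},
$$\norm{F_j^\pm}_{L_t^\infty L_x^{r(\sigma_\pm)'}}\lesssim2^{\pm j\theta/2}y_j,\qquad
y_j:=\sum_l2^{-\theta|l-j|/2}\,\bar a_l^{\frac12+\frac1d}.$$
Tile the quadrant $\{(t,s):s<0<t\}$ by the rectangles
$$[0,2^{j+1}]\times[-2^{j+1},-2^j]\quad\text{and}\quad[2^j,2^{j+1}]\times[-2^j,0],
\qquad j\in\Z.$$
Rescale each rectangle to unit size and apply Lemma \ref{offdiag}. The rescaling produces
a factor $2^{js_c}$. For $j\geq0$, the condition $t\le1$ confines the rescaled time to an
interval of length $2^{-j}$, which gains a factor $2^{-j\beta}$. So the first term in
\eqref{doubleest} is at most a constant times
$$\sum_j2^{js_c}\min\{1,2^{-j\beta}\}\,y_j^2.$$
As $0<s_c<\beta$, this is acceptable by Cauchy--Schwarz.

If $u_n\to0$ in measure on $[0,1]\times\R^d$, then $\int_0^1a_l(u_n(t))\,dt\to0$ for every
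$l$. Hence the contribution of each rectangle tends to zero, and dominated convergence
gives the last assertion.

For the second term, split $F(u)=F_j^-+F_j^+$ on $2^j\le1-s<2^{j+1}$, $j\geq0$. The
dispersive estimate gives $\tilde w(1)=\tilde w^-+\tilde w^+$ with
$$\norm{\tilde w^\pm}_{L^{r(\sigma_\pm)}}\lesssim\sum_{j\geq0}2^{j(s_c-\sigma_\pm)/2}y_j
\le\Sigma:=\sum_{j\geq0}2^{-j(1-s_c)/2}y_j.$$
Since $\Sigma\lesssim1$ and $r(\sigma_\pm)>2$, Chebyshev's inequality bounds the second
term by $C\Sigma^2$. This is also acceptable.
\end{proof}

Suppose that $u$ is bounded in $L_x^{r_c,\infty}$, lies in $L^{p+2}_{t,x}$ on
$J=[t_0,t_1]$, and satisfies \eqref{duhamel}. This covers both members of $\F$ and ancient
solutions. Write
\begin{equation}\label{wg}
u=w+g,\qquad w(t):=e^{i(t-t_0)\Delta}u(t_0).
\end{equation}
By \eqref{kato} with $V=|u|^p$, we have $F(u)\in Y(J)$. Thus $g\in X(J)\cap C_tL^2_x$.
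As $F(u)\bar u$ is real and integrable,
\begin{equation}\label{identity}
\norm{g(t_1)}_{L^2}^2=2\im\int_J\langle F(u),g\rangle\,dt
=-2\im\int_J\langle F(u),w\rangle\,dt.
\end{equation}
In the same way, if $u(t_0)\in L^2$, then $u\in X(J)$ and its mass $\norm{u(t)}_{L^2}^2$ is
constant on $J$.

\begin{proposition}[Mass bound]\label{mass}
Let $u$ be a member of $\F$ or an ancient solution. With the notation \eqref{wg},
\begin{equation}\label{massest}
\norm{g(t_1)}_{L^2}^2+\Big|\int_{t_0}^{t_1}\langle F(u),w\rangle\,dt\Big|
\lesssim(t_1-t_0)^{s_c}.
\end{equation}
If $u_n\in\F$ tends to zero in measure on $[t_0^n,t_1^n]\times\R^d$ and $t_1^n-t_0^n$ is
bounded, then $\norm{g_n(t_1^n)}_{L^2}\to0$.
\end{proposition}

\begin{proof}
By the symmetries, we may take $t_0=0$ and $t_1\le1$, and prove \eqref{massest} with
right-hand side $1$. For ancient solutions, \eqref{reduced} gives $w=-i\tilde w$, so
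\eqref{identity} and Lemma \ref{double} suffice.

For $u\in\F$, undo the boost and extend $u$ by zero outside $[t_-,t_1]$. Then
$w=v_{\le N}+v_{>N}-i\tilde w$. By Bernstein's inequality, $v_{\le N}$ is $O_N(1)$ in
$L_t^\infty L_x^{r(\sigma_\pm)}$. So \eqref{level} gives
$$\int_0^{t_1}\!\!\int|F(u)||v_{\le N}|\lesssim_N
\sum_l2^{-\theta|l|/2}\int_0^{t_1}a_l(u(t))^{1/2}\,dt.$$
For the high frequencies we use the definition of $g$:
$$\Big|\int_0^{t_1}\langle F(u),v_{>N}\rangle\,dt\Big|=|\langle g(t_1),v_{>N}(t_1)\rangle|
\lesssim N^{-s_c}\norm{g(t_1)}_{L^2}.$$
Taking $N=1$, \eqref{identity} and Lemma \ref{double} give
$\norm{g(t_1)}_{L^2}^2\lesssim1+\norm{g(t_1)}_{L^2}$, and \eqref{massest} follows. For the
last assertion, let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}[Weak limits]\label{limits}
Let $u_n$ be a sequence in $\F$ with $0\in I_n$, or a sequence of ancient solutions of
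bounded mass (in which case $I_n=(-\infty,0]$).
\begin{itemize}
\item[(i)] Along a subsequence, $I_n$ converges to a closed interval $I$, and $u_n\to U$ in
$L^2_{loc}$ and a.e. on $I^\circ\times\R^d$. Moreover, $u_n(t_n)\to U(t)$ in $\mathcal S'$
whenever $I_n\ni t_n\to t$. The limit satisfies $\norm{U(t)}_{L^{r_c,\infty}}\le B_0$,
\eqref{duhamel}, and
\begin{equation}\label{holder}
\norm{e^{-it\Delta}U(t)-e^{-is\Delta}U(s)}_{L^2}\lesssim|t-s|^{s_c/2}.
\end{equation}
\item[(ii)] Suppose that, for some $L$, $u_n$ does not tend to zero in measure on
$(I_n\cap[-L,L])\times\R^d$. Then, after changes of frame, some such limit is not
identically zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau\le1\le T$. We claim that on any $[t_0,t_0+\tau]\cap I_n$ with $t_0\in I_n$ we can
write $u_n=z+e+g$, where $z$ is a free wave and
\begin{equation}\label{structure}
\norm z_{L^2_x}\le C(T),\qquad\norm e_{L^\infty_tL_x^{r(\sigma_0),\infty}}\lesssim T^{s_c-1},
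\qquad\norm g_{L^\infty_tL_x^2}\lesssim\tau^{s_c/2}.
\end{equation}
Take $g$ as in \eqref{wg}. For ancient solutions of bounded mass, take $e=0$. For members
of $\F$, let $z$ be the sum of $v_{>T^{-1/2}}$ and the Duhamel integral over
$I_n\cap[t_0-T,t_0]$. Then \eqref{structure} follows from \eqref{massest}, \eqref{memory}
and Bernstein's inequality.

By \eqref{structure} and Lemma \ref{freewaves}(i), $u_n$ is totally bounded in
$L^2_{loc}$. By the equation, $\langle u_n(t),\phi\rangle$ is uniformly Lipschitz in $t$ for
each Schwartz function $\phi$. This gives the stated convergence. Since $p+1<r_c$, we also
have $F(u_n)\to F(U)$ in $L^1_{loc}$, with a uniform bound in
$L_x^{r(\sigma_0)',\infty}$. So \eqref{duhamel} passes to the limit. The two bounds follow by
weak lower semicontinuity.

In case (ii), along a subsequence $|u_n|>c$ on a subset $E_n$ of the slab with
$c\le|E_n|\lesssim_{c,L}1$. Cut the slab into pieces of duration at most $\tau$ and use
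\eqref{structure} on each. For $\tau$ small and $T$ large, the set where $|e|+|g|>c/2$ has
total measure at most $c/2$. So on one of the pieces, $|z|\geq c/2$ on a subset of $E_n$
whose measure is bounded below. By Lemma \ref{freewaves}(ii), after changes of frame and
along a subsequence, $|E_n\cap\{|x|\le1\}|$ is bounded below. Hence $U\not\equiv0$.
\end{proof}

From now on $\eta>0$ is small, depending only on $d,p,q,A,B$.

\begin{definition}
A pair $(t,k)\in I\times\Z$ is \emph{active} for $u\in\F$ if $a_k(G(t))>\eta$.
\end{definition}

\begin{lemma}\label{active}
If $(0,0)$ is active for each $u_n\in\F$, then after changes of frame $u_n$ has a nonzero
subsequential limit.
\end{lemma}

\begin{proof}
Use \eqref{wg} with $t_0=\max\{t_-^n,-L\}$ and $t_1=0$. If $L$ is large in terms of $\eta$,
then \eqref{memory} gives $|\{|G_n(0)-g_n(0)|>\frac12\}|\le\frac\eta2$. Hence
$\norm{g_n(0)}_{L^2}^2\geq\frac\eta8$. By Proposition \ref{mass},
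Lemma \ref{limits}(ii) applies.
\end{proof}

Inactive pairs are perturbative. Indeed, let $W(t)$ be the restriction of $|G(t)|^p$ to the
union of the sets $\{2^{-k}<|G(t)|^p\le2^{1-k}\}$ with $(t,k)$ inactive. Summing a geometric
series, we find
\begin{equation}\label{Gsplit}
|G(t)|^p\le W(t)+\sup_{(t,k)\text{ active}}2^{1-k},\qquad
\norm{W(t)}_{L^{d/2,\infty}}\lesssim\eta^{2/d}.
\end{equation}

\begin{lemma}\label{potential}
Let $u\in\F$ and let $J\subset I$ be an interval with $|J|\le1$. If no $(t,k)$ with $t\in J$
and $k\le k_0$ is active, then $\int_J\int|u|^{p+2}\lesssim_{k_0,\eta}1$.
\end{lemma}

\begin{proof}
By \eqref{vsplit} and \eqref{Gsplit}, we can cut $J$ into $O_{k_0,\eta}(1)$ intervals $J'$
with $[|u|^p]_{J'}\lesssim\eta^{2/d}$. Let $P=\int_{J'}\int|u|^{p+2}$, which is finite. By
\eqref{massest}, Strichartz and \eqref{kato},
$$P=\int_{J'}\langle F(u),w+g\rangle\,dt\lesssim1+\norm{F(u)}_{Y(J')}^2
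\lesssim1+\eta^{2/d}P.$$
Thus $P\lesssim1$.
\end{proof}

\section{Reduction to ancient solutions}\label{sec:ancient}

We would like to show that small scales are inactive wherever the free wave $v$ is small.
The induction is on the following statement.

\begin{definition}
A number $b\in\R$ is \emph{good} if there is $\eps\in(0,1)$ with the following property.
Suppose that $u\in\F$, $t_0\in I$, $m\in\Z$, and that $J=I\cap[t_0-2^m,t_0]$ satisfies
$$\sup_{t\in J}\Phi_m(u(t))\le b\quad\text{and}\quad S_J(v)\le\eps.$$
Then $(t_0,k)$ is inactive whenever $2^k\le\eps2^m$.
\end{definition}

Negative numbers are vacuously good, and any number below a good one is good. We call a
sequence $u_n\in\F$ with $0\in I_n$ a \emph{$b$-sequence} if
$$\limsup_{n\to\infty}\ \sup_{t\in I_n,\,|t|\le2^m}\Phi_m(u_n(t))\le b\quad
\text{for every }m.$$
We call it \emph{quiet} if, in addition, $S_{I_n\cap[-L,L]}(v_n)\to0$ for every $L$. Changes
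of frame preserve both properties.

\begin{lemma}[Regularity of nonzero limits]\label{regular}
Suppose every $b'<b$ is good. Let $u_n$ be a $b$-sequence converging to $U$ as in
Lemma \ref{limits}.
\begin{itemize}
\item[(i)] Suppose the sequence is quiet and $U(t_0)\neq0$. Then there are $\delta>0$ and
$k_0$ such that, for large $n$, no $(t,k)$ with $|t-t_0|\le\delta$ and $k\le k_0$ is active
for $u_n$. Moreover, $U\in L^{p+2}_{t,x}$ on $I\cap[t_0-\delta,t_0+\delta]$.
\item[(ii)] Whether or not the sequence is quiet, if $U$ vanishes at one time, then
$U\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U(t_0)\ne0$. There are $\phi\in C_c^\infty$ and $c>0$ such that
$|\langle u_n(t),\phi\rangle|\geq c$ for $t$ near $t_0$ and $n$ large. On the other hand,
$$|\langle u_n(t),\phi\rangle|\lesssim_\phi2^{-l/p}+|\{|u_n(t)|^p>2^{-l}\}|^{1-1/r_c}.$$
Fixing $l$ large, we get $a_l(u_n(t))\geq c'>0$ for these $t$ and $n$. This term is missing
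from $\Phi_m$ when $m<l$. Hence there are $b'<b$ and $m<0$ such that, for large $n$,
$$\Phi_m(u_n(t))\le b'\quad\text{for }t\in I_n,\ |t-t_0|\le2^{m+1}.$$
Let $\eps$ be the constant associated with the good number $b'$.

Call a time $t'\in I$ with $|t'-t_0|\le2^m$ \emph{regular} if, for some $m'<m$ and all large
$n$, we have $S_{J_n}(v_n)\le\eps$, where $J_n=I_n\cap[t'-2^{m'+1},t'+2^{m'+1}]$. In that
case no $(t,k)$ with $|t-t'|\le2^{m'}$ and $2^k\le\eps2^{m'}$ is active. By
Lemma \ref{potential} and Fatou's lemma, $U\in L^{p+2}_{t,x}$ for times near $t'$. For a
quiet sequence $t_0$ is regular, which proves (i).

For (ii), pass to a subsequence along which the bounded measures
$\norm{v_n(t)}_{L^\rho}^\rho\,dt$ converge vaguely. The limit has finitely many atoms of mass
at least $\eps$. So all but finitely many times near $t_0$ are regular.

Now suppose that $U$ vanishes at some time. Then $U\in C(I;L^2)$ by \eqref{holder}. The mass
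is constant near each regular time. By continuity, it is therefore constant near every $t_0$
with $U(t_0)\neq0$. A continuous function on $I$ that has a zero, and is locally constant
away from its zeros, vanishes identically.
\end{proof}

As a consequence, an active pair leaves a trace at all times within reach of its scale.

\begin{lemma}[Persistence]\label{persist}
Suppose every $b'<b$ is good, and let $L\geq1$. Then there are $M\in\mathbb N$ and $c_L>0$
with the following property. If $(t_0,k)$ is active for $u\in\F$ and
$\Phi_{k+M}(u(t))\le b+\frac1M$ for all $t\in I$ with $|t-t_0|\le2^{k+M}$, then
$$a_{k+M}(u(s))\geq c_L\quad\text{for all }s\in I\text{ with }|s-t_0|\le L2^k.$$
\end{lemma}

\begin{proof}
We may take $(t_0,k)=(0,0)$. Suppose the claim fails for $M=n$ and $c_L=2^{-nd/2}/n$, for
every $n$. We obtain a $b$-sequence for which $(0,0)$ is active, and times $|s_n|\le L$ with
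$|\{|u_n(s_n)|^p>2^{-n}\}|<1/n$. As $u_n(s_n)$ is bounded in $L^{r_c,\infty}$, it tends to
zero in $\mathcal S'$ in any choice of frames. So the nonzero limit given by
Lemma \ref{active} vanishes at a limit point of $s_n$. This contradicts
Lemma \ref{regular}(ii).
\end{proof}

\begin{proposition}\label{goodB}
If $B$ is good, then the bound in Theorem \ref{main} holds for the unboosted members
of $\F$.
\end{proposition}

\begin{proof}
Let $\eps$ be associated with $B$. Cut $I$ into $O_\eps(1)$ intervals $[s_i,s_{i+1}]$ on
each of which $S(v)\le\eps$. Let $(t,k)$ be active with $t\in[s_i,s_{i+1}]$, and let $m$ be
minimal with $2^k\le\eps2^m$. Since $B$ is good, we must have $t-2^m<s_i$. Thus
$t-s_i\le L2^k$ with $L=2/\eps$.

Lemma \ref{persist} with $b=B$ now gives $a_{k+M}(u(s_i))\geq c_L$. For each $i$, this
allows at most $Bc_L^{-\gamma}$ values of $k$. Each of them contributes at most $2L$ to the
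time integral of the last term in \eqref{Gsplit}.

Combining this with \eqref{vsplit}, we can cut $I$ into a bounded number of intervals $J$
with $[|u|^p]_J\lesssim\eta^{2/d}$. The function $\phi=\tau_hu-u$ lies in $X(I)$ and
satisfies
$$|(i\partial_t+\Delta)\phi|\lesssim(|u|^p+|\tau_hu|^p)|\phi|.$$
Applying Strichartz and \eqref{kato} on each $J$ in turn, we obtain
$\norm\phi_{X(I)}\le C\norm{\phi(t_-)}_{L^2}$, with $C$ independent of $u$ and $h$. We
conclude by \eqref{besov}.
\end{proof}

Assume now that Theorem \ref{main} fails, and fix $A,B$ for which it does. Then $B$ is not
good, so
$$b_c:=\sup\{b:b\text{ is good}\}\in[0,B].$$

\begin{proposition}\label{ancient}
There is a quiet $b_c$-sequence converging to an ancient solution $U\not\equiv0$ such that
\begin{equation}\label{bottom}
a_k(U(t))\le\eta\quad\text{for all }k\geq1\text{ and a.e. }t\le0.
\end{equation}
\end{proposition}

\begin{proof}
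The number $b_c+2^{-n}$ is not good. Take a counterexample with $\eps=2^{-n}$, move its
active pair to $(0,0)$, and discard positive times. This gives a quiet $b_c$-sequence with
$t_+^n=0$ for which $(0,0)$ is active.

We next move to an active pair with no larger active scale nearby, in the spirit of the
doubling lemma of \cite{PQS}. Fix $L\geq1$ and consider a chain of active pairs
$(t_i,k_i)$, $0\le i\le j$, which starts at $(0,0)$ and satisfies
$$k_i<k_{i+1}\le k_i+L,\qquad|t_{i+1}-t_i|\le L2^{k_i}.$$
Then $|t_i|\le L2^{k_i}$. For fixed $j$ and large $n$, Lemma \ref{persist} gives
$a_{k_i+M}(u_n(0))\geq c_L$ for every $i$. Hence $j<Bc_L^{-\gamma}$.

So for large $n$ there is a chain that cannot be continued, and its last pair is bounded in
terms of $L$. Move that pair to $(0,0)$, discard positive times, and let $L=L_n\to\infty$
slowly. We obtain a quiet $b_c$-sequence for which $(0,0)$ is active, while no $(t,k)$ with
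$1\le k\le L_n$ and $|t|\le L_n$ is active.

By Lemma \ref{active}, we may assume that $u_n\to U\not\equiv0$ on an interval $I$ of
positive length. By Lemma \ref{regular}, $U(t)\neq0$ for all $t\in I$, and
$U\in L^{p+2}_{t,x}$ on compact subintervals. The free waves $v_n$ are bounded in
$L^\infty_tL_x^{r_c}$, and any weak limit of them is a free wave vanishing on $I$. Hence
$v_n(t_n)\to0$ in $\mathcal S'$ for every bounded sequence $t_n$.

Since $u_n(t_-^n)=v_n(t_-^n)$, the limit $U$ would vanish at a finite left endpoint of $I$.
Thus $I=(-\infty,0]$. Now \eqref{memory} allows us to pass to the limit in $u_n=v_n+G_n$ and
obtain \eqref{reduced}. Finally, $G_n\to U$ a.e. along a subsequence. So by Fatou's lemma,
\begin{equation}\label{fatou}
a_k(U(t))\le\liminf_{n\to\infty}a_k(G_n(t))\quad\text{for all }k\text{ and a.e. }t.
\end{equation}
This gives \eqref{bottom}.
\end{proof}

\section{Finite mass and almost periodicity}\label{sec:ap}

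In this section we complete the proof of Theorem \ref{reduction}. For an ancient solution
and $1<\sigma<\frac d2$, the free wave $w$ in \eqref{wg} satisfies
\begin{equation}\label{wdecay}
\norm{w(t)}_{L^{r(\sigma)}}\lesssim_\sigma(t-t_0)^{1-\sigma}
\norm{F(U)}_{L_t^\infty L_x^{r(\sigma)'}},\qquad t>t_0.
\end{equation}
This is integrable at infinity when $\sigma>2$, which is possible because $d\geq5$.

\begin{proposition}[Finite mass]\label{finite}
An ancient solution satisfying \eqref{bottom} has finite mass.
\end{proposition}

\begin{proof}
Let $\bar a_k=\esssup_ta_k(U(t))$. Using \eqref{wg} with $t_1-t_0=1$, we have
$$a_0(U(t_1))\le4\norm{g(t_1)}_{L^2}^2+|\{|w(t_1)|>\tfrac12\}|.$$
By \eqref{identity}, Lemma \ref{double} and rescaling,
$\bar a_k\lesssim\sum_l2^{-\kappa_0|k-l|}\bar a_l^{\,1+2/d}$. By \eqref{bottom}, it follows
that
$$\bar a_k\lesssim2^{-\kappa_0k}+\eta^{2/d}\sum_{l\geq1}2^{-\kappa_0|k-l|}\bar a_l,
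\qquad k\geq1.$$
Multiply by $2^{\kappa_0\min\{k,k_*\}/2}$, take the supremum over $k\geq1$, absorb the sum,
and let $k_*\to\infty$. This gives
\begin{equation}\label{decay}
\bar a_k\lesssim2^{-\kappa k},\qquad k\geq1,
\end{equation}
with $\kappa=\kappa_0/2$.

We now improve the exponent. Suppose \eqref{decay} holds for some $\kappa\in(0,s_c)$, and
set $\sigma=\sigma_0+(1+\frac1d)\kappa<\frac d2$. By \eqref{level}, $F(U)$ belongs to
$L_t^\infty L_x^{r(\tilde\sigma)'}$ for every $\tilde\sigma\in(\sigma_0,\sigma]$.

If $\sigma<2$, take $t_1-t_0=2^k$. Then \eqref{wdecay} and \eqref{identity} give
$$\norm{g(t_1)}_{L^2}^2\lesssim2^{k(2-\sigma)},\qquad
\norm{w(t_1)}_{L^{r(\sigma)}}\lesssim2^{k(1-\sigma)}.$$
By Chebyshev's inequality,
$\bar a_k\lesssim2^{-k(\sigma-\sigma_0)}+2^{-k(\sigma-\sigma_0)r(\sigma)/2}$. So
\eqref{decay} holds with the exponent $(1+\frac1d)\kappa<s_c$.

After finitely many steps we reach $\sigma>2$. (We avoid $\sigma=2$ by slightly decreasing
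the initial $\kappa$.) Use \eqref{wdecay} with this $\sigma$ for $t-t_0\geq1$, and with an
exponent in $(\sigma_0,2)$ for $t-t_0\le1$. Then \eqref{identity} bounds
$\norm{g(t_1)}_{L^2}$ uniformly in $t_0$. By \eqref{reduced}, $g(t_1)\to U(t_1)$ in
$\mathcal S'$ as $t_0\to-\infty$. Hence $U(t_1)\in L^2$.
\end{proof}

\begin{lemma}[Recurrent concentration]\label{recur}
Given $0<\mu_1\le\mu_0$, there are $c,R>0$ with the following property. If an ancient
solution has mass in $[\mu_1,\mu_0]$, then for all sufficiently negative $t_0$,
$$|\{(t,x)\in[t_0,t_0+R]\times\R^d:|U(t,x)|>c\}|\geq c.$$
\end{lemma}

\begin{proof}
Constants here may depend on $\mu_0$ and $\mu_1$. Fix
$\sigma_0<\sigma_1<2<\sigma_2<\min\{\frac d2,\frac{dp}2\}$. The exponents
$(p+1)r(\sigma_i)'$ lie in $(2,r_c)$, so $F(U)$ is bounded in both spaces
$L_x^{r(\sigma_i)'}$.

Take $t_1=0$ in \eqref{wg}. By \eqref{reduced} and weak lower semicontinuity,
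$\norm{g(0)}_{L^2}^2\geq\mu_1/2$ for sufficiently negative $t_0$. By \eqref{identity} and
\eqref{wdecay}, for any $R\geq1$,
$$1\lesssim R^{\sigma_1-2}+R^{2-\sigma_2}
+R^{\sigma_1-1}\int_{t_0}^{t_0+R}\norm{F(U(t))}_{L^{r(\sigma_1)'}}\,dt.$$
Fixing $R$ large, we obtain a lower bound on the last integral. Since $U$ is bounded in
$L^2_x\cap L_x^{r_c,\infty}$, the regions $|U|\le c$ and $|U|\geq1/c$ contribute $o(1)$ to it
as $c\to0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $u_n\to U$ be as in Proposition \ref{ancient}. By Proposition \ref{finite}, $U$ has
finite mass $\mu_0>0$.

\emph{Step 1: large amplitudes.} We claim that \eqref{top} holds for some $k_0$, after a
translation in time. If not, there are $t_j\to-\infty$ and $k_j\to-\infty$ such that
\eqref{fatou} holds at $t_j$ and $a_{k_j}(U(t_j))>\eta$. Then $(t_j,k_j)$ is active for $u_n$
whenever $n$ is large enough in terms of $j$.

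By Lemmas \ref{recur} and \ref{limits}, after changes of frame a subsequence of
$U(t_j+\cdot)$ has a nonzero limit $\tilde U$ on $(-\infty,0]$. If $n(j)$ grows fast enough,
then in the same frames the solutions $u_{n(j)}(t_j+\cdot)$, restricted to $t\le0$, form a
quiet $b_c$-sequence converging to $\tilde U$. Lemma \ref{regular}(ii) gives
$\tilde U(0)\neq0$. But $(0,k_j)$ is active for the $j$th term, contrary to
Lemma \ref{regular}(i).

\emph{Step 2: minimal mass.} Let $\mathcal K$ be the set of ancient solutions that are
bounded by $B_0$ in $L^{r_c,\infty}_x$, have mass $\mu\in(0,\mu_0]$, and satisfy \eqref{top}
with this $k_0$. By Step 1, $\mathcal K$ is nonempty. For $U\in\mathcal K$, write
$V=|U|^p$. Since $V^{d/2}=V^{s_c}|U|^2$,
\begin{equation}\label{Vparts}
\norm{V1_{\{V>2^{-k_0}\}}}_{L_t^\infty L_x^{d/2,\infty}}\lesssim\eta^{2/d},\qquad
V^{d/2}1_{\{V\le2^{-k_0}\}}\le2^{-k_0s_c}|U|^2.
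\end{equation}
Thus $[V]_J\lesssim\eta^{2/d}$ when $|J|\le2^{k_0}\eta^{2/d}$. By Strichartz and
\eqref{kato}, the members of $\mathcal K$ are uniformly bounded in $X$ and in
$L^{p+2}_{t,x}$ on unit intervals.

If $\mu\le2^{k_0s_c}\eta$, then $[V]_J\lesssim\eta^{2/d}$ even for $J=(-\infty,0]$. In that
case $U\in X(J)$, and \eqref{reduced} gives
$\norm U_{X(J)}\lesssim\eta^{2/d}\norm U_{X(J)}$, so that $U=0$. Hence the infimum $\mu_1$
of the mass over $\mathcal K$ is positive.

Let $U_n\in\mathcal K$, and let $t_n$ be sufficiently negative depending on $U_n$. By
Lemmas \ref{recur} and \ref{limits}, after changes of frame a subsequence of $U_n(t_n+\cdot)$
has a nonzero limit. This limit belongs to $\mathcal K$, by the uniform bounds above,
\eqref{memory} and Fatou's lemma. Applying this to a minimizing sequence, we find
$U\in\mathcal K$ of mass $\mu_1$.

Now apply the same argument to $U_n=U$ and any $t_n\to-\infty$. In suitable frames, a
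subsequence of $U(t_n)$ has a weak limit of mass at least $\mu_1$. The convergence is
therefore strong in $L^2$. As $U\in C_tL_x^2$, its orbit is precompact modulo translations
and modulations. So $U$ is almost periodic.
\end{proof}

\section{The interaction Morawetz inequality}\label{sec:mor}

In this section we prove Theorem \ref{rigidity}. Let $U$ be as in
Theorem \ref{reduction}. By \eqref{massest}, $U(s)$ is close to $e^{i(s-t)\Delta}U(t)$ in
$L^2$ when $|t-s|$ is small. Almost periodicity then gives
$$|\xi(s)-\xi(t)|+|x(s)-x(t)-2(s-t)\xi(t)|\lesssim_U1$$
for such times. We iterate this bound and modify the parameters by $O_U(1)$. We may thus
assume that $x$ is measurable, $\xi$ is Lipschitz, and
\begin{equation}\label{params}
|\xi'(t)|\lesssim_U1,\qquad|x(t)-x(s)-2(t-s)\xi(t)|\lesssim_U1+|t-s|^2.
\end{equation}

Define
$$U_h:=e^{-ih\cdot\xi(t)}\tau_hU,\qquad D_h:=U_h-U,\qquad
\omega(\delta):=\sup_{|h|\le\delta}\norm{D_h}_{L_t^\infty L_x^2}.$$
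Almost periodicity implies that $\omega(\delta)\to0$ as $\delta\to0$. We also have
\begin{equation}\label{Uh}
(i\partial_t+\Delta)U_h=F(U_h)+(h\cdot\xi')U_h.
\end{equation}
Fix $0\le\psi\in C_c^\infty(\{|y|<1\})$ with $\int\psi=1$, and let $\psi_K=K^d\psi(K\cdot)$.
The operator
$$\Pi_K\phi:=\int\psi_K(y)e^{-iy\cdot\xi(t)}\tau_y\phi\,dy$$
localizes to frequencies within distance about $K$ of $\xi(t)$.

\begin{proposition}[Long-time Strichartz estimate]\label{lts}
For $|h|\le1\le T$,
$$\norm{D_h}_{X([-T,0])}\lesssim_U\omega(|h|)+|h|T.$$
\end{proposition}

\begin{proof}
All norms are over $[-T,0]\times\R^d$. Write $D=D_h$ and $V=|U|^p+|U_h|^p$. Let
$\chi(t)$ be the indicator function of $\{|x-x(t)|\le R\}$, and set
$$V_c=\min\{V,2R\}\chi,\qquad W=V-V_c.$$
By \eqref{Vparts} and almost periodicity, we may fix $R=R(U)$ so that
$\norm W_{L_t^\infty L_x^{d/2,\infty}}\lesssim\eta^{2/d}$. Note that
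$\norm{V_c}_{L_t^\infty L_x^{d/2,\infty}}\lesssim1$, independently of $R$.

Split $F(U_h)-F(U)=H_1+H_c$, with $|H_1|\lesssim W|D|$ and $|H_c|\lesssim V_c|D|$. Let
$$D_c(t)=-i\int_{-T}^te^{i(t-s)\Delta}H_c(s)\,ds,\qquad D_1=D-D_c,\qquad
Z=\norm{V_c^{1/2}D}_{L^2_{t,x}}.$$
Both $\norm D_X$ and $Z$ are finite. Strichartz, \eqref{kato} and \eqref{Uh} give
\begin{equation}\label{lts1}
\norm{D_1}_X\lesssim\eta^{2/d}\norm D_X+\omega(|h|)+C_U|h|T,\qquad
\norm D_X\lesssim\norm{D_1}_X+Z.
\end{equation}

To estimate $Z$, let $K\geq1$ and write $D=\Pi_KD+(1-\Pi_K)D_1+(1-\Pi_K)D_c$. Plancherel's
theorem gives $\norm{\Pi_KD(t)}_{L^2}\lesssim_UK|h|$. So the first term contributes
$O_U(K|h|T^{1/2})$. By \eqref{kato}, the second contributes $O(\norm{D_1}_X)$.

For the third term, consider the operator $\chi(t)(1-\Pi_K)e^{i\tau\Delta}\chi(s)$, where
$\tau=t-s>0$. Its kernel at $(x,x')$ is bounded by a constant times
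$$\tau^{-d/2}\sup_{|y|\le1/K}
\Big|1-\exp\Big(iy\cdot\Big[\frac{x-x'}{2\tau}-\xi(t)\Big]+\frac{i|y|^2}{4\tau}\Big)\Big|.$$
By \eqref{params} and the trivial $L^2$ bound, its norm on $L^2$ is $O_U(\nu_K(\tau))$, where
$$\nu_K(\tau):=\min\{1,\ \tau^{-d/2},\ K^{-1}\tau^{-1-d/2}(1+\tau^2)\}.$$
Now $H_c=\chi H_c$ and $\norm{H_c}_{L^2_{t,x}}\lesssim_UZ$. By Young's inequality, the third
term therefore contributes $O_U(\norm{\nu_K}_{L^1}Z)$.

By dominated convergence, $\norm{\nu_K}_{L^1}\to0$ as $K\to\infty$. Fixing $K=K(U)$ large,
we conclude that
$$Z\lesssim\norm{D_1}_X+C_U|h|T^{1/2}.$$
The implicit constants here and in \eqref{lts1} depend only on $d,p,B_0$. So for small
$\eta$ the term $\eta^{2/d}\norm D_X$ can be absorbed.
\end{proof}

Write $\nabla_\xi=\nabla-i\xi$, and define
$$\mathcal M(f):=2\iint|f(y)|^2\,\frac{x-y}{|x-y|}\cdot\im(\bar f\,\nabla_\xi f)(x)\,dx\,dy.$$
Since the kernel is odd, $\mathcal M$ does not depend on $\xi\in\R^d$.

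\begin{proposition}[Interaction Morawetz inequality, \cite{CKSTT1,V}]\label{morawetz}
Let $f$ be Lipschitz in time with values in every $H^k$, and suppose that
$(i\partial_t+\Delta)f=F(f)+\E$. Then for a.e. $t$ and every $\xi$,
\begin{align*}
\frac d{dt}\mathcal M(f)\geq{}&c\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^3}\,dx\,dy
-C\norm{\im(\bar f\E)}_{L^1}\norm f_{L^2}\norm{\nabla_\xi f}_{L^2}\\
&-C\norm f_{L^2}^2\,\sup_y\int|\E|\Big(|\nabla_\xi f|+\frac{|f|}{|x-y|}\Big)dx.
\end{align*}
\end{proposition}

The first term is the standard lower bound for the defocusing equation. The other two bound
the derivative of $\mathcal M$ in the direction $-i\E$, after one integration by parts.

\begin{proof}[Proof of Theorem \ref{rigidity}]
All constants may now depend on $U$. Let $N\geq T\geq1$, work on $[-T,0]$, and set
$$f:=\Pi_NU=\int\psi_N(h)U_h\,dh,\qquad\delta:=\omega(1/N)+T/N\lesssim1.$$
Since $U\in L_t^\infty L_x^2$ and $F(U)\in L_t^\infty(L_x^1+L_x^2)$, the function $f$ has the
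regularity required in Proposition \ref{morawetz}. We have
$$f-U=\int\psi_N(h)D_h\,dh,\qquad\nabla_{\xi(t)}f=-\int\nabla\psi_N(h)D_h\,dh.$$
So Proposition \ref{lts} gives
\begin{equation}\label{fbounds}
\norm{f-U}_X\lesssim\delta,\qquad\norm{\nabla_{\xi(t)}f}_X\lesssim N\delta,\qquad
|\mathcal M(f)|\lesssim\norm{\nabla_{\xi(t)}f}_{L_t^\infty L_x^2}\lesssim N\omega(1/N).
\end{equation}

By \eqref{Uh}, the error in the equation for $f$ is $\E=\E_1+\E_2$, where
$$\E_1=\int\psi_N(h)[F(U_h)-F(f)]\,dh,\qquad\E_2=\int\psi_N(h)(h\cdot\xi')U_h\,dh.$$
Both $|U_h|^p$ and $|f|^p$ are bounded in $L_x^{d/2,\infty}$. Hence \eqref{kato} gives
$\norm{\E_1}_Y\lesssim\delta$. We also have
$\norm{\E_2}_{L^1_tL^2_x}\lesssim T/N\le\delta$.

Hardy's inequality $\norm{\phi/|x-y|}\lesssim\norm{\nabla\phi}$ holds in $L^r$ for $1<r<d$.
By interpolation it holds in $L^{r(1),2}$, because $r(1)<d$ when $d\geq5$. Applying it to
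$e^{-ix\cdot\xi(t)}f$, we see that the time integral of the last term in
Proposition \ref{morawetz} is
$$O\big(\norm\E_Y\norm{\nabla_{\xi(t)}f}_X\big)=O(N\delta^2).$$

For the other error term we need a cancellation, of the kind familiar from the commutator
estimate in \cite{CET}. Since $\bar fF(f)$ is real, symmetrizing in $h$ and $h'$ gives
$$\im(\bar f\E_1)=\frac12\iint\psi_N(h)\psi_N(h')\big(|U_h|^p-|U_{h'}|^p\big)
\im(\overline{U_{h'}}U_h)\,dh\,dh'.$$
For complex numbers $z$ and $z'$,
$$\big|(|z|^p-|z'|^p)\im(\overline{z'}z)\big|\lesssim(|z|^p+|z'|^p)|z-z'|^2.$$
By \eqref{kato} and Proposition \ref{lts}, it follows that
$$\norm{\im(\bar f\E)}_{L^1_{t,x}}\lesssim\delta^2+T/N\lesssim\delta.$$
So this error term also contributes $O(N\delta^2)$.

Finally, $\norm{f-U}_{L^\infty_tL^2_x}\le\omega(1/N)$. For large $N$, a fixed amount of the
mass of $f(t)$ therefore lies in a ball of fixed radius about $x(t)$. So the main term in
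Proposition \ref{morawetz} is bounded below uniformly in $t$. Integrating over $[-T,0]$ and
using \eqref{fbounds}, we arrive at
$$T\lesssim N\omega(1/N)+N\big(\omega(1/N)+T/N\big)^2.$$
Take $N=LT$, divide by $T$, and let $T\to\infty$. This gives $1\lesssim1/L$ for every
$L\geq1$, which is a contradiction.
\end{proof}

\end{document}
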